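\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\mathcal{D}_{\e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfv}{\mathbf{v}}

\begin{document}

\title{A short proof of well-posedness for the intrinsic aggregation model on $\mathrm{SO}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
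\maketitle

\begin{abstract}
We give a short proof of the theorem of Fetecau, Ha and Park on local existence and uniqueness of measure-valued solutions to the intrinsic aggregation model on $SO(3)$. The proof is one application of the contraction principle to the particle trajectories, written in one chart. It uses no Wasserstein distance, no estimate on the geodesic distance between flows, and no parallel transport or curvature comparison. Choosing a chart in which geodesics are straight lines, we also obtain short proofs of global existence and asymptotic consensus for attractive potentials.
\end{abstract}

\section{Introduction}

This paper concerns the nonlocal continuity equation
\begin{equation}\label{eqn:model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=-\nabla K*\rho,
\end{equation}
for a curve of probability measures $\rho_t$ on the rotation group $SO(3)$. Here $K*\rho_t(R)=\int K(R,Q)\dd\rho_t(Q)$, and the gradient and divergence are the Riemannian ones. The potential $K$ is a function of the geodesic distance, so the model is \emph{intrinsic} in the sense of \cite{FeZh}. It describes a population of rigid bodies whose orientations attract or repel each other along geodesics.

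The main result of Fetecau, Ha and Park \cite[Theorem 4.6]{FeHaPa} is that \eqref{eqn:model} is locally well-posed on a geodesic disk of any radius less than $\pi/2$. Their proof, like the one for the sphere in \cite{FePaPa}, adapts the Euclidean scheme of Ca\~nizo, Carrillo and Rosado \cite{CaCaRo}. One freezes a curve of measures, constructs the flow of its velocity field, transports the initial datum, and shows that the resulting map on curves of measures contracts in the $1$-Wasserstein distance. This takes four ingredients:
\begin{enumerate}
\item[(a)] existence of the frozen flows, for a time independent of the frozen curve \cite[Theorem A.2, Lemma A.4, Remark A.5]{FeHaPa};
\item[(b)] a differential inequality for the geodesic distance between two flows \cite[Lemma 4.1]{FeHaPa};
\item[(c)] Lipschitz estimates for the velocity with respect to the point and to the measure, obtained by matrix computations \cite[Lemmas 4.3 and 4.4]{FeHaPa};
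\item[(d)] Wasserstein estimates for push-forwards \cite[Lemma 2.3]{FeHaPa}.
\end{enumerate}
Fetecau and Patacchini \cite{FePat} later gave a proof for general manifolds; see also \cite{FePark}. It is the simplest earlier proof that we know. It keeps the same four ingredients, and replaces the matrix computations by parallel transport and curvature comparison theorems.

Our goal is to prove the theorem without this scheme. Once the pairwise velocity $-\nabla K$ is given, the notion of solution involves only integral curves and push-forwards, and both are preserved by a change of coordinates. So there is no reason to measure errors in the geodesic distance. The whole disk lies in one chart, where the pairwise velocity is Lipschitz because the squared distance is smooth. This disposes of (b) and reduces (c) to a few lines (Lemma \ref{lem:kernel}). We then take the flow map, rather than the measure, as the unknown, which disposes of (a) and (d). What remains is a single inequality, \eqref{eqn:contraction} below, and the only existence theorem we invoke is Banach's.

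Solving for the trajectories is a classical device in Euclidean mean-field theory, and we claim no novelty for it. The closest formulation is the mean-field characteristic flow in Golse's notes \cite[Section 1.3]{Golse}, stated there for antisymmetric $C^1$ kernels on $\R^n$, in the tradition of Dobrushin \cite{Dob}. For Euclidean aggregation equations see \cite{FeHu}. The exponentially weighted norm is due to Bielecki \cite{Bie}. Our contribution is to show that this device, applied in a chart, makes the geometric and transport estimates of \cite{FeHaPa,FePat} unnecessary for the theorem.

Section \ref{sect:prelims} recalls the setting of \cite{FeHaPa}, and Section \ref{sect:SO3} introduces the chart. The theorem is proved in Section \ref{sect:wp}. Section \ref{sect:global} is a complement, in which a particular choice of chart yields global existence and consensus.

\section{Preliminaries}
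\label{sect:prelims}

Let $d$ be the geodesic distance on $SO(3)$ and let $D_r=\{R: d(I,R)<r\}$. We fix $\e\in(0,\pi/2)$ and work on the disk $\De=D_{\pi/2-\e}$. The set $\PP(\De)$ of Borel probability measures on $\De$ carries the narrow topology, that is, convergence against bounded continuous functions. Push-forward is denoted by $\#$.

\paragraph{Weak solutions.}
Write $K_Q(R)=K(R,Q)$ and $d_Q(R)=d(R,Q)$. A curve $\rho\in\Cont([0,T);\PP(\De))$ has the velocity field
\[
v[\rho](R,t)=-\int_{\De}\nabla K_Q(R)\dd\rho_t(Q).
\]
A \emph{flow map} of $v[\rho]$ is a map $\Psi\colon\supp(\rho_0)\times[0,T)\to\De$ such that
\[
\frac{\mathrm d}{\mathrm dt}\Psi_t(R)=v[\rho](\Psi_t(R),t),\qquad \Psi_0(R)=R.
\]

\begin{defn}[{Weak solution, \cite[Definition 2.1]{FeHaPa}}]\label{defn:sol}
The curve $\rho$ is a \emph{weak solution} of \eqref{eqn:model} if $v[\rho]$ has exactly one flow map $\Psi$, and $\rho_t=\Psi_t\#\rho_0$ for every $t\in[0,T)$.
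\end{defn}

In \cite{FeHaPa}, measures on the disk are understood to have compact support in it; see the discussion of flows in Section 2 and the proof of Lemma 2.3 there. We state this condition explicitly where it is needed. Remark \ref{rem:support} treats all other initial data and shows that the condition cannot simply be deleted.

\paragraph{The interaction potential.}
Our hypothesis is that of \cite{FeHaPa}:
\begin{enumerate}
\item[\textbf{(H)}] $K(R,Q)=g(d(R,Q)^2)$ for a differentiable function $g\colon[0,\infty)\to\R$ such that $g'$ is locally Lipschitz.
\end{enumerate}

\section{The rotation group in coordinates}
\label{sect:SO3}

\paragraph{Angle and axis.}
For $x\in\R^3$ let $\widehat x$ be the matrix of $y\mapsto x\times y$. Every rotation has the form $R=\exp(\theta\widehat\bfv)$, with angle $\theta\in[0,\pi]$ and unit axis $\bfv$. The Riemannian metric is half the Frobenius product, so that $d(R,Q)$ is the angle of $R^TQ$.

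The \emph{normal chart} $\ell(R)=\theta\bfv$ is a diffeomorphism from $D_\pi$ onto $\{|x|<\pi\}$. Indeed, its inverse $x\mapsto\exp\widehat x$ is smooth, and $\ell$ is smooth where $\cos\theta>-1$ because
\[
\theta\widehat\bfv=\frac{\theta}{2\sin\theta}(R-R^T),\qquad
\frac{\theta}{\sin\theta}=\int_0^\infty\frac{\mathrm ds}{1+2s\cos\theta+s^2},\qquad
\cos\theta=\frac{\tr R-1}{2}.
\]
Two points of $D_{\pi/2}$ are at distance less than $\pi$. Hence
\begin{equation}\label{eqn:smooth}
d(R,Q)^2=|\ell(R^TQ)|^2\quad\text{is smooth on } D_{\pi/2}\times D_{\pi/2}.
\end{equation}

\paragraph{The model in a chart.}
Let $\varphi$ be a smooth chart on $D_{\pi/2}$ that maps $\De$ onto an open Euclidean ball $B$, and hence $\overline{\De}$ onto $\overline B$. Until Section \ref{sect:global} one may take $\varphi=\ell$. In this chart the pairwise velocity is
\begin{equation}\label{eqn:b}
b(x,y)=-\mathrm D\varphi(R)\,\nabla K_Q(R)\in\R^3,\qquad x=\varphi(R),\quad y=\varphi(Q).
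\end{equation}
We identify points, measures and vector fields on $\De$ with their images under $\varphi$. Since $\mathrm D\varphi(R)$ is linear,
\begin{equation}\label{eqn:v}
v[\rho](x,t)=\int_B b(x,y)\dd\rho_t(y).
\end{equation}
By the chain rule, flow maps in $\De$ correspond exactly to flow maps of \eqref{eqn:v} in $B$. Thus Definition \ref{defn:sol} reads the same on $B$ as on $\De$.

\section{Well-posedness of the model}
\label{sect:wp}

\subsection{The velocity field}

\begin{lem}\label{lem:kernel}
Under \textbf{\upshape(H)} there are constants $C,L>0$ such that, on $\overline B\times\overline B$,
\[
|b(x,y)|\le C,\qquad |b(x,y)-b(x',y')|\le L\bigl(|x-x'|+|y-y'|\bigr).
\]
\end{lem}

\begin{proof}
We have $b=g'(f)\,u$, where $f(x,y)=d(R,Q)^2$ and $u(x,y)=-\mathrm D\varphi(R)\nabla d_Q^2(R)$. By \eqref{eqn:smooth}, $f$ and $u$ are smooth near the compact convex set $\overline B\times\overline B$, so they are bounded and Lipschitz on it. Since $g'$ is Lipschitz on $[0,\pi^2]$, the same holds for $g'(f)$, and therefore for the product $b$.
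\end{proof}

In particular, every field \eqref{eqn:v} is $L$-Lipschitz in $x$. By Gronwall's lemma, any two of its integral curves in $B$ satisfy
\begin{equation}\label{eqn:gronwall}
|\gamma_1(t)-\gamma_2(t)|\le e^{Lt}|\gamma_1(0)-\gamma_2(0)|.
\end{equation}
So a flow map, if it exists, is unique and is jointly continuous in $(x,t)$.

\subsection{Existence and uniqueness}

\begin{thm}[Well-posedness on $SO(3)$]\label{thm:wp}
Assume \textbf{\upshape(H)}, and let $\rho_0\in\PP(\De)$ have compact support. Then, for some $T>0$, model \eqref{eqn:model} has exactly one weak solution in $\Cont([0,T);\PP(\De))$ with initial datum $\rho_0$. One can take
\begin{equation}\label{eqn:T}
T=\dist(\supp(\rho_0),\partial B)/C.
\end{equation}
Uniqueness holds on every interval $[0,\tau)$, $0<\tau\le\infty$, and does not require compact support.
\end{thm}

\begin{proof}
Let $\Sigma=\supp(\rho_0)\subset B$. Let $\XX_\tau$ be the set of continuous maps $X\colon\Sigma\times[0,\tau)\to\overline B$, with the distance
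\[
\|X-Y\|=\sup_{x,t}\,e^{-4Lt}|X_t(x)-Y_t(x)|.
\]
For $X\in\XX_\tau$ set
\begin{equation}\label{eqn:Gamma}
(\Gamma X)_t(x)=x+\int_0^t\!\int_\Sigma b\bigl(X_s(x),X_s(y)\bigr)\dd\rho_0(y)\dd s.
\end{equation}
The inner integral is bounded, and it is continuous in $(x,s)$ by dominated convergence. So $\Gamma X$ is continuous, and of class $C^1$ in $t$. By Lemma \ref{lem:kernel},
\begin{equation}\label{eqn:contraction}
\|\Gamma X-\Gamma Y\|\le\sup_t\, e^{-4Lt}\int_0^t 2Le^{4Ls}\|X-Y\|\dd s\le\frac12\|X-Y\|.
\end{equation}

\smallskip
\noindent$\bullet$ (Uniqueness): Let $\rho$ be a weak solution on $[0,\tau)$, with flow map $\Psi$. By \eqref{eqn:gronwall}, $\Psi\in\XX_\tau$. Since $\rho_s=\Psi_s\#\rho_0$, the inner integral in \eqref{eqn:Gamma} for $X=\Psi$ equals $v[\rho](\Psi_s(x),s)$. Hence $\Gamma\Psi=\Psi$. By \eqref{eqn:contraction}, $\Gamma$ has at most one fixed point in $\XX_\tau$. So $\rho_0$ determines $\Psi$, and with it $\rho$.

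\smallskip
\noindent$\bullet$ (Existence): As $\Sigma$ is compact, the time $T$ in \eqref{eqn:T} is positive. For $X\in\XX_T$ and $t<T$,
\[
|(\Gamma X)_t(x)-x|\le Ct<\dist(\Sigma,\partial B),
\]
so $\Gamma X$ belongs to $\XX_T$ and takes its values in the open ball $B$. The space $\XX_T$ is nonempty and complete, its distance being equivalent to the uniform one. By \eqref{eqn:contraction} and Banach's fixed point theorem, there is $X\in\XX_T$ with $X=\Gamma X$.

Put $\rho_t=X_t\#\rho_0$. This is a curve of probability measures on $B$ that starts from $\rho_0$, and it is narrowly continuous by dominated convergence. Differentiating $X=\Gamma X$ in $t$ shows that $X$ is a flow map of $v[\rho]$, and by \eqref{eqn:gronwall} it is the only one. Hence $\rho$ is a weak solution.
\end{proof}

\begin{rem}[Data that reach the boundary]\label{rem:support}
An arbitrary $\rho_0\in\PP(\De)$ has compact support when regarded as a measure on $\mathcal D_{\e/2}$. Theorem \ref{thm:wp} therefore gives a unique solution in that larger disk, for a time that depends only on $\e$ and $g$.

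Such a datum need not have any solution that stays in $\De$. Take $\varphi=\ell$ and $g(s)=-s/2$, so that $-\nabla K_Q(R)=-\log_RQ$, where $\log_R$ is the Riemannian logarithm. Lines through the origin are geodesics with their Euclidean arc length, so $b(x,y)=x-y$ when $x$ and $y$ lie on one such line. Let $\rho_0$ be uniform on an open diameter $\Sigma$ of $B$. Then $X_t(x)=e^tx$ is a fixed point of \eqref{eqn:Gamma} in the larger disk, for a short time. By \eqref{eqn:contraction}, applied in the larger disk, the flow map of a solution in $\De$ would coincide with $X$ for small $t$. But $X_t$ carries positive mass out of $B$ for every $t>0$.
\end{rem}

\begin{rem}[Other manifolds]
The group entered only through \eqref{eqn:smooth} and the existence of $\varphi$. On a complete Riemannian manifold $M$, the function $d^2$ is smooth on $\{d<\operatorname{inj}(M)\}$. So the same proof, in a normal chart, applies to every geodesic ball of radius less than $\operatorname{inj}(M)/2$. No curvature bound or geodesic convexity is needed.
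\end{rem}

\section{Global existence and consensus}
\label{sect:global}

We now assume $g'\ge0$ and take for $\varphi$ the Rodrigues vector
\[
\varphi\bigl(\exp(\theta\widehat\bfv)\bigr)=\tan(\theta/2)\,\bfv,
\]
which maps each disk $D_r$ onto a ball centred at the origin. This chart is the gnomonic projection of the unit quaternions. Its use to turn consensus problems for finitely many agents into Euclidean ones is known; see \cite[Section 3.2]{ThMaBeGo} and the works of Thunberg, Song, Hong and Hu and of Lageman and Sun discussed there. Arguments based on shrinking convex hulls are standard for Euclidean consensus models \cite{MoTa}. Both ideas apply directly to the solutions of Theorem \ref{thm:wp}.

\subsection{Invariant sets and global existence}

\begin{lem}\label{lem:straight}
In the Rodrigues chart, $b(x,y)=a(x,y)(y-x)$, where $a$ is a continuous scalar function on $\overline B\times\overline B$ with $a(x,y)\ge\sqrt2\,g'(d(R,Q)^2)$.
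\end{lem}

\begin{proof}
The covering map $S^3\to SO(3)$ sends $(\cos\frac\theta2,\sin\frac\theta2\,\bfv)$ to $\exp(\theta\widehat\bfv)$ and doubles lengths. Lift $R,Q\in\overline{\De}$ to $p=(p_0,p')$ and $q=(q_0,q')$ with $p_0,q_0\in(1/\sqrt2,1]$. The angle $\alpha$ between $p$ and $q$ is less than $\pi/2$. Hence $d(R,Q)=2\alpha$, and $\log_RQ$ lifts to $\frac{\alpha}{\sin\alpha}(q-p\cos\alpha)$, where $\alpha/\sin\alpha=1$ at $\alpha=0$.

The chart is $p\mapsto p'/p_0$. Its differential at $p$ sends $p$ to $0$ and $q$ to $\frac{q_0}{p_0}(y-x)$. Since $-\nabla K_Q(R)=2g'(d(R,Q)^2)\log_RQ$, the claim holds with
\[
a(x,y)=2g'(d(R,Q)^2)\,\frac{\alpha}{\sin\alpha}\,\frac{q_0}{p_0}.\qedhere
\]
\end{proof}

\begin{prop}[Global well-posedness]\label{prop:global}
Assume \textbf{\upshape(H)} and $g'\ge0$, and let $\supp(\rho_0)\subset\overline{D_r}$ with $r<\pi/2-\e$. Then the solution of Theorem \ref{thm:wp} extends to $[0,\infty)$. The convex hulls $H_t$ of $\supp(\rho_t)$ in the Rodrigues chart are nonincreasing in $t$. In particular, $\supp(\rho_t)\subset\overline{D_r}$ for all $t$.
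\end{prop}

\begin{proof}
Let $X$ be the flow map, so that $\supp(\rho_t)=X_t(\Sigma)$. For a unit vector $n\in\R^3$, the function $M_n(t)=\max_{x\in\Sigma}n\cdot X_t(x)$ is $C$-Lipschitz. Let $t>0$ be a time at which it is differentiable, let $x$ attain the maximum, and put $z=X_t(x)$. The nonnegative function $s\mapsto M_n(s)-n\cdot X_s(x)$ vanishes at $s=t$, so its derivative vanishes there too. By Lemma \ref{lem:straight},
\begin{equation}\label{eqn:M}
\dot M_n(t)=-\int a(z,y)\,n\cdot(z-y)\dd\rho_t(y)\le0.
\end{equation}
Thus $H_t=\{y: n\cdot y\le M_n(t)\text{ for all }n\}$ is nonincreasing. Consequently, the existence time \eqref{eqn:T} for the datum $\rho_t$ is at least $T_*=\dist(H_0,\partial B)/C>0$. Restarting at the multiples of $T_*/2$ and composing the flow maps gives a global solution.
\end{proof}

\subsection{Asymptotic consensus}

\begin{thm}[Consensus]\label{thm:consensus}
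In the setting of Proposition \ref{prop:global}, suppose that $g'>0$ on $(0,4r^2]$. Then there is $P\in\overline{D_r}$ such that
\[
\max_{R\in\supp(\rho_t)}d(R,P)\to0\qquad\text{as }t\to\infty.
\]
If $g'\ge c>0$ on $[0,4r^2]$, this maximum is $O(e^{-\sqrt2\,ct})$.
\end{thm}

\begin{proof}
Fix $n$, and let $w=M_n+M_{-n}\ge0$ be the width of $H_t$ in the direction $n$. Let $z_\pm$ maximize $\pm n\cdot z$ on $\supp(\rho_t)$. By \eqref{eqn:M}, for almost every $t$,
\begin{equation}\label{eqn:w}
-\dot w=\int\Bigl[a(z_+,y)\,n\cdot(z_+-y)+a(z_-,y)\,n\cdot(y-z_-)\Bigr]\dd\rho_t(y).
\end{equation}
The two scalar products are nonnegative and add up to $w$.

Suppose that $w\ge2\eta>0$ for all $t$. By compactness, $a(x,y)\ge a_\eta>0$ whenever $x,y\in H_0$ and $|x-y|\ge\eta$. For each $y$, one of the two scalar products is at least $\eta$. Hence $\dot w\le-\eta a_\eta$ almost everywhere, which contradicts $w\ge0$. Since $w$ is nonincreasing, it tends to $0$. Using the three coordinate directions, we get $\diam H_t\to0$. The nested compact sets $H_t$ therefore shrink to a point $\varphi(P)$.

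If $g'\ge c$, then \eqref{eqn:w} gives $\dot w\le-\sqrt2\,c\,w$ for every $n$, so $\diam H_t\le e^{-\sqrt2\,ct}\diam H_0$. Both claims follow, because $\varphi^{-1}$ is Lipschitz on $\overline B$.
\end{proof}

\begin{rem}
Proposition \ref{prop:global} recovers \cite[Proposition 5.1]{FeHaPa}. As $\rho_0$ may be a finite sum of point masses, Theorem \ref{thm:consensus} contains the continuum and discrete consensus results \cite[Theorems 5.10, 5.12 and 5.13]{FeHaPa}, which require $r<\pi/4$ or less. For $r<\pi/2$, consensus in an integral sense already follows from the results of Fetecau and Park \cite{FePark} on general manifolds. They also obtain rates for the diameter of the support, under an additional monotonicity assumption on the potential.
\end{rem}

\end{document}
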